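\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\d{\partial}
\def\Id{{\rm Id}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\bS{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\renewcommand{\div}{\operatorname{div}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}

\begin{document}
\title[Compressible Navier-Stokes equations]{Global existence and optimal decay for the compressible Navier-Stokes equations with large data of infinite energy}
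\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier-Stokes equations in $\R^3$ with adiabatic exponent $\gamma>3/2$. We prove that every initial datum of locally finite energy that tends to a constant non-vacuum state at spatial infinity generates a global weak solution. \textit{No smallness, no regularity and no rate of convergence} are assumed, so the total energy may be infinite. Since no local energy inequality is available, the proof compares the solution with a bounded flow built from time-delayed copies of the solution itself. We also treat large data whose low frequencies lie in $\dot B^s_{2,\infty}$. For $0<s<1/2$ we obtain the optimal decay rates known for small solutions in critical spaces. For $1/2\le s<5/6$, which is beyond the range of that theory, we obtain decay at Kolmogorov's rate for most times.
\end{abstract}
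\maketitle

\section{Introduction}
The density $\vr\ge0$ and the velocity $u$ of a viscous isentropic gas filling $\R^3$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\d_t\vr+\div(\vr u)=0,\\[1ex]
\d_t(\vr u)+\div(\vr u\otimes u)-\cA u+\nabla P(\vr)=0.
\end{array}\right.
\end{equation}
Here $\cA\triangleq\mu\Delta+(\lambda+\mu)\nabla\div$, the pressure $P(\vr)$ is a positive multiple of $\vr^\gamma$, and the constants satisfy
$$\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad \gamma>3/2.$$
We prescribe
\begin{equation}\label{data}
(\vr,\vr u)|_{t=0}=(\vr_0,\vr_0u_0),
\end{equation}
and the gas is at rest far away: for some $\vr_\infty>0$,
\begin{equation}\label{far}
(\vr_0,u_0)(x)\to(\vr_\infty,0)\quad\hbox{as }|x|\to\infty.
\end{equation}

The known global theories require much more than \eqref{far}. The first one assumes that \textit{the total energy is finite}. Lions \cite{L} constructed global weak solutions for $\gamma\ge9/5$, and Feireisl, Novotn\'y \& Petzeltov\'a \cite{FNP} reached $\gamma>3/2$; see \cite{NS} for unbounded domains. Very recently the exponent was lowered to $\gamma>4/3$ by Hong, Peng \& Zhu \cite{HPZ1} on the torus, and to $\gamma>9/8$ by Liu \& Zhang \cite{LZ} for finite mass. The large-time behavior of finite-energy solutions was studied by Feireisl \& Petzeltov\'a \cite{FP}. He, Huang \& Wang \cite{HHW} obtained decay rates for large solutions whose density stays bounded in a H\"older space.

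The second theory assumes that \textit{the data are small}. It goes back to Matsumura \& Nishida \cite{MN} and, for discontinuous data, to Hoff \cite{Ho}. Danchin \cite{D} brought it to critical Besov spaces, and $L^p$ versions were given in \cite{CD,CMZ,H,GSY}. Decay rates in that framework were proved by Danchin \& Xu \cite{DX}. Xin \& Xu \cite{XX} then showed by an energy argument that the extra low-frequency norm which determines the rate need not be small. In dimension three and in the $L^2$ setting, their result reads as follows.

\begin{thm}[\cite{XX}]\label{thmXX}
Let $\vr_0-\vr_\infty$ be small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$ and $u_0$ be small in $\dot B^{1/2}_{2,1}$. If their low frequencies belong to $\dot B^s_{2,\infty}$ with $-3/2\le s<1/2$, then the global solution satisfies
$$\||D|^\sigma(\vr-\vr_\infty,u)(t)\|_{L^2}\ls(1+t)^{-\frac{\sigma-s}2}\quad\hbox{for }s<\sigma\le1/2.$$
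\end{thm}

Brandolese, Shou, Xu \& Zhang \cite{BSXZ} proved that such Besov conditions are also necessary, and found matching lower bounds. For $s>0$ the data in Theorem \ref{thmXX} have infinite energy in general. If the smallness of the critical norm is dropped as well, then neither theory provides a global solution.

For incompressible fluids, large data of infinite energy have been treated since the works of Calder\'on \cite{C} and Lemari\'e-Rieusset \cite{LR}; see also \cite{BKT,FL}. The most general results rest on the local energy inequality. For \eqref{NS} the energy flux contains $\vr|u|^3$ and $P(\vr)|u|$, which the classical a priori bounds make integrable only when $\gamma\ge3$. This excludes all ordinary gases.

Two questions therefore arise. Is \eqref{far} by itself enough for global existence? Do the decay rates survive when all smallness is removed, and what happens for $s\ge1/2$? The present paper addresses both.

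\section{Reformulation and main results}
After a change of units we may assume that $\vr_\infty=1$, $P(\vr)=\vr^\gamma/\gamma$ and $\lambda+2\mu=1$. We write $m\triangleq\vr u$ and $\cA u=\div\bS(u)$, with $\bS(u)\triangleq\mu\nabla u+(\lambda+\mu)\div u\,\Id$. With $H\triangleq P/(\gamma-1)$, set
$$H(\vr|r)\triangleq H(\vr)-H(r)-H'(r)(\vr-r),\qquad e(\vr,u|r,U)\triangleq\tfrac12\vr|u-U|^2+H(\vr|r).$$

\begin{defn}
A global weak solution of \eqref{NS}-\eqref{data} is a pair $(\vr,u)$ with $\vr\ge0$ such that, for all $T>0$,
$$e(\vr,u|1,0)\in L^\infty(0,T;L^1_{loc}),\qquad u\in L^2(0,T;H^1_{loc}).$$
It is required to satisfy, in the sense of distributions and with the data \eqref{data}, both \eqref{NS} and
\begin{equation}\label{ren}
\d_tB(\vr)+\div(B(\vr)u)=(B(\vr)-\vr B'(\vr))\div u
\end{equation}
for every $B\in C^1([0,\infty))$ with compactly supported derivative.
\end{defn}

Our first result answers the question of existence.

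\begin{thm}\label{thm1}
Let $\vr_0\ge0$ and $u_0$ be measurable, with $\vr_0^\gamma+\vr_0|u_0|^2\in L^1_{loc}(\R^3)$, and assume \eqref{far}. Then \eqref{NS}-\eqref{data} has a global weak solution. It keeps the far-field behavior, in the sense that
\begin{equation}\label{far2}
\sup_{0\le t\le T}\int_{\R^3}\big(e(\vr,u|1,0)-\delta\big)_+\,dx<\infty\quad\hbox{for all }T,\delta>0.
\end{equation}
\end{thm}

To measure the decay of a weak solution we use a nonlinear low-frequency part. Let $\phi(x)\triangleq e^{-|x|}/8\pi$ and
$$\vr^\ell\triangleq\phi*\vr,\qquad u^\ell\triangleq\frac{\phi*(\vr u)}{\phi*\vr}.$$
The squared distance to equilibrium is
$$\cD(t)\triangleq\|(\vr^\ell-1,u^\ell)\|_{L^6}^2+\|\nabla(\vr^\ell,u^\ell)\|_{L^2}^2+\int_{\R^3}e(\vr,u|\vr^\ell,u^\ell)\,dx.$$
It controls the low frequencies in $\dot H^1$ and all the energy of the remainder.

\begin{thm}\label{thm2}
Let $0<s<5/6$. Assume that there is $(a_*,u_*)\in\dot B^s_{2,\infty}\cap L^\infty$ with $|a_*|\le1/2$ such that
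\begin{equation}\label{hyp}
\int_{\R^3}e(\vr_0,u_0|1+a_*,u_*)\,dx<\infty.
\end{equation}
Then there exist a global weak solution of \eqref{NS}-\eqref{data} and constants $C,t_0$ such that the following holds for $t\ge t_0$.

\noindent{\rm(i)} If $s<1/2$, then
\begin{equation}\label{heat}
\cD(t)\le Ct^{s-1},\qquad\|(\vr^\ell-1,u^\ell)(t)\|_{L^p}\le C_pt^{-\frac32(\frac12-\frac1p)+\frac s2}\quad\hbox{for }\tfrac6{3-2s}<p\le6.
\end{equation}
Moreover $\cD(t)\ge C^{-1}t^{s-1}$, provided that
\begin{equation}\label{nondeg}
\liminf_{L\to\infty}L^{2-2s}\int_{|\xi|\le1/L}|\mathcal F\nabla(\vr_0,\vr_0u_0)|^2\,d\xi>0.
\end{equation}
{\rm(ii)} If $1/2\le s<5/6$ and $\vartheta\triangleq\frac{5-6s}{5-2s}$, then for $1\le M\le t^{\vartheta/2}$,
\begin{equation}\label{kolm}
\big|\{\tau\in[t/2,t]:\ \cD(\tau)>CMt^{-\vartheta}\}\big|\le Ct/M.
\end{equation}
In particular, $\cD(t)\to0$ along a set of times of density one.
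\end{thm}

We make several comments.
\begin{enumerate}
\item In Theorem \ref{thm1} the data may be arbitrarily large and contain vacuum on a bounded set. They may be discontinuous everywhere and converge arbitrarily slowly. To our knowledge, global existence for general large three-dimensional data of infinite energy was not known before.
\smallbreak
\item Assumption \eqref{hyp} contains \textit{no smallness}. The bound on $a_*$ is met by moving all but very low frequencies into the finite-energy part. For bounded data, \eqref{hyp} just says that $(\vr_0-1,u_0)\in\dot B^s_{2,\infty}+L^2$. The rates in \eqref{heat} are those of \cite{XX}, where $s=-\sigma_1$.
\smallbreak
\item Part (ii) covers the critical index and a supercritical range. Eddies of size $R$ carry energy $R^{2s}$ and have turnover time $t=R^{5/2-s}$. Thus $t^{-\vartheta}=R^{2s}/t$ is the dissipation rate predicted by Kolmogorov's theory of decaying turbulence (see \cite{Fr}). We do not claim that it is attained.
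\smallbreak
\item Suppose that, outside a ball, $(\vr_0-1,u_0)$ is smooth and homogeneous of degree $-a$. Then (i) applies for $1<a<3/2$, (ii) applies for $2/3<a\le1$, and Theorem \ref{thm1} applies for every $a>0$.
\smallbreak
\item Unlike \cite{XX}, we take constant viscosities, and in Theorem \ref{thm2} the high frequencies have finite energy. The decay is proved for the solutions that we construct, and no uniqueness is asserted.
\end{enumerate}
\medbreak

We now describe the proofs. Both consist of estimates for periodic finite-energy solutions that are uniform in the period. If the data were uniformly smooth at infinity, one could split them as in \cite{C} and estimate the relative energy \cite{FJN} with respect to a smooth solution. Under \eqref{far} alone, the data are in general at infinite energy distance from every uniformly smooth state.

We therefore take as reference density a truncation of $\vr$ itself, and let its pressure drive a reference velocity $U$. This uses the effective velocity of Hoff \cite{Ho} and Haspot \cite{H}. The difficulty is that $\d_tU$ now feels the large part of $u$, which makes the estimate superlinear. To prevent this, each unit cell is given \textit{its own clock}, which falls behind when the flow in the cell is too fast and catches up later. The error caused by the delay is a small fraction of the dissipation.

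The clock is a causal variant of Lipschitz truncation \cite{AF}. The closest argument we know is the recent finite-energy uniqueness proof of Hong, Peng \& Zhu \cite{HPZ2}. It also corrects a comparison velocity by a transported pressure, and it uses a space-time Lipschitz truncation after a change of time.

For Theorem \ref{thm2} we use the energy $Y_L$ carried by scales below $L$, defined through Favre's filter. The balance law of the filtered energy is classical in turbulence theory \cite{A,DE}. With the kernel $\phi$ it gives a \textit{closed} inequality for $Y_L$. A nonlinear version of the usual density-velocity cross term then transfers the decay from the scale $\sqrt t$ to the scale $1$ in finitely many steps. As in \cite{XX}, the upper bounds use no spectral analysis.

Section 3 collects the tools and reduces existence to uniform bounds. Section 4 proves these bounds under \eqref{far}. Section 5 studies $Y_L$. The theorems are proved in Section 6.

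\section{Preliminary}
We work on $\T=(\R/2N\Z)^3$, identified with $[-N,N)^3$, where $N$ is a large integer. Functions on $\T$ are viewed as periodic functions on $\R^3$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. \textit{Constants never depend on $N$.}

For a lattice point $k$, let $Q_k\subset Q_k'\subset Q_k''$ be the open cubes centered at $k$ with sides $2,4,6$. Let $0\le\chi_k\in C_c^\infty(Q_k)$ be translates of one function, with $\sum\chi_k=1$. We put $\|f\|_{p,ul}\triangleq\sup_k\|f\|_{L^p(Q_k)}$ and $\gamma_1\triangleq\min(\gamma,2)$. For $1/2\le r\le3/2$,
\begin{equation}\label{Heq}
H(\vr|r)\approx|\vr-r|^2\ \hbox{ if }\vr\le2,\qquad H(\vr|r)\approx\vr^\gamma\ \hbox{ if }\vr\ge2.
\end{equation}

\subsection{Periodic solutions and their limits}
We use the periodic version of the Lions-Feireisl theorem \cite{L,FNP,NS}.

\begin{prop}\label{LF}
Any data of finite energy on $\T$ generate a global weak solution with $\vr\in C([0,\infty);L^1)$ and $m$ weakly continuous in $L^{2\gamma/(\gamma+1)}$. Its energy $E\triangleq\int_\T e(\vr,u|1,0)$ satisfies
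\begin{equation}\label{EI}
E(t_2)+\int_{t_1}^{t_2}\!\!\int_\T\bS(u):\nabla u\le E(t_1)
\end{equation}
for $t_1=0$ and almost every $t_1>0$, and for all $t_2\ge t_1$.
\end{prop}

We call such times $t_1$ \textit{admissible}. At a given time, energies are always understood as functions of $(\vr,m)$.

Since $\gamma>3/2$, we have $m\in L^\infty_tL^{6/5}$ and $\vr|u|^2\in L^1_tL^{p}$ for some $p>1$. By mollification, the momentum equation may thus be tested with any $\varphi$ such that
\begin{equation}\label{test}
\varphi\in L^\infty_tW^{1,p}\ \hbox{ for all }p<\infty,\qquad\div\varphi\in L^\infty_{t,x},\qquad\d_t\varphi\in L^1_tL^6.
\end{equation}
By approximation, \eqref{ren} extends to functions $B(t,\vr)$ that are affine for large $\vr$.

Fix a smooth nondecreasing function $b$ with $b(z)=z$ on $[0,2]$, $b(z)\le z$ everywhere, and $b$ constant on $[3,\infty)$. Writing $b=b(\vr)$ and $\vr^\sharp\triangleq\vr-b$, we have
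\begin{equation}\label{beq}
\d_tb+\div(bu)=\beta,\quad\d_t\vr^\sharp+\div(\vr^\sharp u)=-\beta,\quad|\beta|\ls1_{\{\vr>2\}}|\div u|.
\end{equation}

Let $r$ take values in $[3/4,5/4]$, and put $w=u-U$ and $\cE=\int_\T e(\vr,u|r,U)$. If $\vr\ge1/2$ on at least half of $\T$, the Sobolev inequality gives $\|w\|_6\ls\|\nabla w\|_2+\cE^{1/2}$. As $|\{\vr<1/2\}|\ls\cE$, it follows that
\begin{equation}\label{poin}
\|w\|_{H^1}\ls(1+\cE)(1+\|\nabla w\|_2).
\end{equation}

\begin{prop}\label{comp}
Let $(\vr_N,u_N)$ be periodic solutions whose data coincide with $(\vr_0,u_0)$ on $B_{N/4}$. Assume that for every $T$ and all large $N$ one can write $u_N=U_N+w_N$ on $(0,T)$, with
\begin{multline}\label{unif}
\|U_N\|_{L^\infty_{t,x}}+\sup_k\|\nabla U_N\|_{L^2((0,T)\times Q_k)}+\|w_N\|_{L^2(0,T;H^1)}\\
+\sup_{t\le T}\int_\T\big(\vr_N|w_N|^2+\vr_N^\gamma1_{\{\vr_N>2\}}\big)\le C_T.
\end{multline}
Then a subsequence converges to a global weak solution on $\R^3$, and $(\vr_N,m_N)(t)\rightharpoonup(\vr,m)(t)$ in $L^1_{loc}$ for every $t$.
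\end{prop}

\begin{proof}
By \eqref{unif}, the energy and the dissipation are bounded on every cube. So the local part of the compactness theory applies (see \cite{FNP} and \cite[Chapters 5, 6]{F}). Denote weak limits by bars, and let $T_n$ be the usual concave truncations at height $n$. Along a diagonal subsequence, that theory gives the following.
\begin{itemize}
\item The stated convergence holds, and the limit solves \eqref{NS}-\eqref{data} with $\overline{P(\vr)}$ in place of $P(\vr)$.
\item The effective flux identity yields $\overline{T_n(\vr)\div u}\ge\overline{T_n(\vr)}\div u$.
\item The oscillation defect is locally bounded in $L^{\gamma+1}$. Hence the limit satisfies \eqref{ren}, and $T_n(\vr)-\overline{T_n(\vr)}\to0$ in $L^2_{loc}$ as $n\to\infty$.
\end{itemize}
As usual, these facts show that $\Theta\triangleq\overline{\vr\log\vr}-\vr\log\vr\ge0$ satisfies
$$\d_t\Theta+\div(\Theta u)\le0,\qquad\Theta|_{t=0}=0.$$

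It remains to exclude oscillations coming from infinity. By \eqref{unif}, $u=U+w$ on $(0,T)$ with $|U|\le C_T$ and $w\in L^2_tH^1(\R^3)$. Also $\Theta\le C+\Theta_1$ with $\Theta_1\in L^\infty_tL^{6/5}(\R^3)$. Test the inequality with $\Phi((|x|+C_Tt)/R)$, where $R\ge C_TT$ and $\Phi$ is nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The time derivative absorbs the contribution of $U$. Thus $I(R)\triangleq\operatorname{ess\,sup}_{t<T}\int_{B_R}\Theta$ obeys
$$I(R)\ls R^{-1}\int_0^T\!\!\int_{B_{3R}}\Theta|w|\ls R^{-1}\big(I(3R)^{1/2}+1\big).$$
From $I(R)\ls R^3$ we get $I(R)\ls R^{1/2}$, and then $I(R)\ls R^{-3/4}$. Since $I$ is nondecreasing, $\Theta=0$. So $\vr_N\to\vr$ strongly in $L^1_{loc}$, and $\overline{P(\vr)}=P(\vr)$.
\end{proof}

\subsection{Linear estimates and delayed clocks}
The kernel of $e^{t\cA}$ is a parabolic rescaling of a Schwartz function. For $|\arg z|\le3\pi/4$, the kernel of $(z-\cA)^{-1}$ is $|z|^{1/2}\Gamma(|z|^{1/2}x)$. Here, uniformly in $\arg z$, the function $\Gamma$ belongs to $W^{1,1}$, its derivatives decay rapidly at infinity, and $\nabla^2\Gamma$ is a Calder\'on-Zygmund kernel. Hence
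\begin{equation}\label{res}
\|\nabla^i(z-\cA)^{-1}g\|\ls|z|^{\frac i2-1}\|g\|
\end{equation}
in $L^\infty$ for $i=0,1$, and in $L^6_{ul}$ for $i=0,1,2$.

Fix $T\ge1$ and set
$$q\triangleq\max\Big(40,\frac{2(\gamma-1)}{\gamma-3/2}\Big),\qquad\|g\|_\F\triangleq\sup_k\|t^{7/10}g\|_{L^q(0,T;L^6(Q_k))}.$$

\begin{prop}\label{MR}
The operator $\cT g(t)\triangleq\int_0^te^{(t-\tau)\cA}g(\tau)\,d\tau$ satisfies
$$\|\d_t\cT g\|_\F+\sup_{t\le T}\big(t^{-1/40}\|\cT g\|_\infty+t^{19/40}\|\nabla\cT g\|_\infty\big)\le C_T\|g\|_\F.$$
\end{prop}

\begin{proof}
Maximal regularity in $L^q(0,T;L^6(\R^3))$ persists with the weight $t^\omega$ if $0\le\omega<1-1/q$ (see \cite{PS}). To estimate $\d_t\cT g$ on $Q_0$, write $g=\sum_{k\in\Z^3}\chi_kg$ and apply this fact to the terms with $|k|\le5$. For the other terms, the kernel of $\cA e^{(t-\tau)\cA}$ is $O(|k|^{-4})$. The pointwise bounds follow from H\"older's inequality and
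$$\|\nabla^i\cT g(t)\|_{L^\infty(Q_0)}\ls\sum_k(1+|k|)^{-4}\int_0^t(t-\tau)^{-\frac14-\frac i2}\|g\|_{L^6(Q_k)}\,d\tau,\qquad i=0,1.\qedhere$$
\end{proof}

\begin{lem}\label{clock}
Let $v,\bar v\in L^1(0,T)$ be positive. There is a continuous nondecreasing function $\theta$ with $0\le\theta(t)\le t$ such that
\begin{equation}\label{clock1}
\int_{\theta(t_1)}^{\theta(t_2)}v\le\int_{t_1}^{t_2}\bar v\quad\hbox{for }t_1\le t_2.
\end{equation}
Moreover, on each component $(a,a')$ of the delay set $\{t\in(0,T):\theta(t)<t\}$,
\begin{equation}\label{clock2}
\int_a^t\bar v\le\int_a^tv\quad\hbox{for all }t\in[a,a'].
\end{equation}
\end{lem}

\begin{proof}
Define $\theta$ by
$$\int_0^{\theta(t)}v=\min_{0\le\tau\le t}\Big(\int_0^\tau v+\int_\tau^t\bar v\Big).$$
The right side is nondecreasing in $t$, is at most $\int_0^tv$, and has derivative at most $\bar v$. This gives the first assertions. Next, $\theta(t)<t$ exactly when $\int_0^t(v-\bar v)$ exceeds its running minimum. On $(a,a')$ that minimum is the value at $a$, which gives \eqref{clock2}.
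\end{proof}

We call $\theta$ the clock with speed $v$ and speed limit $\bar v$.

\section{The energy relative to a delayed flow}
In this section $(\vr,u)$ is the periodic solution whose data are those of Theorem \ref{thm1} restricted to $[-N,N)^3$. Fix $T\ge1$. We shall choose first $\kappa\ge1$ large and then $\ep_0>0$ small. Constants are denoted as follows.
\begin{itemize}
\item $C$ and the constants in $\ls$ depend only on $T,\gamma,\mu$.
\item $\eta$ stands for any quantity bounded by $C(\kappa,T,\gamma,\mu)\ep_0^{1/2}$.
\item $C_0$ may also depend on $\kappa$, $\ep_0$ and the data.
\end{itemize}

\subsection{The reference flow}
Let $\ep(t)\triangleq\ep_0e^{\kappa\sqrt t}$, so that
\begin{equation}\label{eps}
\ep+\ep_0t^{-1/2}\le C\kappa^{-1}\ep',\qquad\ep+t^{1/2}\ep'\le\eta.
\end{equation}
The reference density, pressure and momentum are
$$r\triangleq\min\big(\max(\vr,e^{-\ep(t)}),e^{\ep(t)}\big),\qquad\pi\triangleq P(r)-P(1),\qquad j\triangleq b\,\Pi u,$$
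where $\Pi$ is the projection of $\R^3$ onto the closed ball of radius $\ep_0^{1/2}$. Smoothing the truncation in \eqref{ren} shows that
$$|\d_t\pi+\div(\pi u)|\ls|\div u|+\ep'.$$
Since $L^2\hookrightarrow W^{-1,6}$, this and \eqref{beq} give
\begin{align*}
\|\d_t(\chi_k\pi)\|_{W^{-1,6}}&\ls v_k\triangleq\ep'+\|u\|_{H^1(Q_k)},\\
\|\d_t(\chi_kb)\|_{W^{-1,6}}&\ls v_k^*\triangleq\ep_0+\|u\|_{L^6(Q_k)}+\|\beta\|_{L^2(Q_k)}.
\end{align*}
Let $\theta_k$ be the clock with speed $v_k$ and limit $3\ep'$. Let $\theta_k^*$ be the clock with speed $v_k^*$ and limit $t^{-1/5}$. Define
$$\wt\pi(t)\triangleq\sum_k\chi_k\pi(\theta_k(t)),\qquad\wt b(t)\triangleq\sum_k\chi_kb(\theta_k^*(t)).$$
Let $\|g\|_*$ be the infimum of $\|g_0\|_{6,ul}+\|g_1\|_{6,ul}$ over all decompositions $g=g_0+\div g_1$. By \eqref{clock1},
\begin{equation}\label{tilde}
|\wt\pi|\ls\ep,\qquad\|\d_t\wt\pi\|_*\ls\ep',\qquad0\le\wt b\le3,\qquad\|\d_t\wt b\|_*\ls t^{-1/5}.
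\end{equation}
These bounds hold however large the solution is.

Choose $R_0$ such that $|\log\vr_0|+|u_0|\le\ep_0$ for $|x|\ge R_0$, and let $N\ge R_0+20$. Let $\zeta$ be a smooth cut-off equal to $0$ on $B_{R_0+10}$ and to $1$ outside $B_{R_0+11}$.

\begin{lem}\label{ref}
If $\kappa$ is large and then $\ep_0$ is small, there is a field $U=\zeta U^0+U^1\in C([0,T];L^2)$ with $U(0)=u_0$ outside $B_{R_0+11}$ such that, with $Z\triangleq\zeta\d_tU^0$,
\begin{equation}\label{Ueq}
\wt bZ+r\d_tU^1+j\cdot\nabla U-\cA U+\nabla\wt\pi=0.
\end{equation}
It satisfies
\begin{gather}
\|U\|_\infty\le\ep_0^{1/2},\qquad\|\div U\|_\infty+\sup_k\|U\|_{H^1(Q_k)}\le\ep',\label{U1}\\
\sup_k\|\nabla U\|_{L^2((0,T)\times Q_k)}+\|\d_tU^1\|_\F+t\|Z\|_\infty+t^{3/2}\|\nabla Z\|_\infty\le\eta,\label{U2}\\
|\nabla U|\le\ep'+G,\quad\hbox{where }\|G(t)\|_{p,ul}\le\eta p\ \hbox{ for }2\le p<\infty.\label{U3}
\end{gather}
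\end{lem}

\begin{proof}
We take $U^1=W+W^*+V$, with the pieces defined below.

\smallbreak\noindent\underline{Step 1: the pressure.}
Let $W\triangleq-\nabla(1-\Delta)^{-1}\wt\pi$. Then $\cA W=W+\nabla\wt\pi$ and $\div W=\wt\pi-(1-\Delta)^{-1}\wt\pi$. By \eqref{tilde} and the Calder\'on-Zygmund theorem,
\begin{equation}\label{W}
\|W\|_\infty+\|\div W\|_\infty+p^{-1}\|\nabla W\|_{p,ul}\ls\ep,\qquad\|\d_tW\|_{6,ul}\ls\ep'.
\end{equation}

\noindent\underline{Step 2: the initial velocity.}
Let $r_0\triangleq r(0)$, and let $U^0$ solve
$$r_0\d_tU^0=\cA U^0,\qquad U^0(0)=\zeta(u_0-W(0)).$$
It is given by a self-adjoint semigroup on $L^2(r_0\,dx)$. As $|r_0-1|\ls\ep_0$, a Neumann series shows that $(zr_0-\cA)^{-1}$ satisfies \eqref{res} in $L^\infty$ for $i=0,1$. The contour integral for the semigroup then gives
\begin{equation}\label{U0}
\|\d_t^iU^0\|_\infty+t^{1/2}\|\nabla\d_t^iU^0\|_\infty\ls\ep_0t^{-i},\qquad i=0,1,2.
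\end{equation}
Caccioppoli's inequality yields $\|\nabla U^0\|_{L^2((0,T)\times Q_k)}\ls\ep_0$.

\smallbreak\noindent\underline{Step 3: the change of density in the initial layer.}
Put $J_t\triangleq(t^{-1}-\cA)^{-1}$ and $W^*\triangleq-J_t[(\wt b-b(0))Z]$. By \eqref{res} and \eqref{U0},
\begin{equation}\label{W1}
\|W^*\|_\infty+t^{1/2}\|\nabla W^*\|_\infty\ls\ep_0.
\end{equation}
If $g=g_0+\div g_1$, then $gZ=g_0Z-g_1\cdot\nabla Z+\div(Z\otimes g_1)$. Hence
$$\|J_t(gZ)\|_{6,ul}+t^{1/2}\|\nabla J_t(gZ)\|_{6,ul}\ls\ep_0t^{-1/2}\|g\|_*,$$
and the same holds with $t\d_tZ$ in place of $Z$. Since $\|\wt b-b(0)\|_*\ls t^{4/5}$ and $\d_tJ_t=t^{-2}J_t^2$, we obtain
\begin{equation}\label{W2}
\|\d_tW^*\|_{6,ul}+t^{-1}\|W^*\|_{6,ul}+t^{-1/2}\|\nabla W^*\|_{6,ul}\ls\ep_0t^{-7/10}.
\end{equation}

\noindent\underline{Step 4: the remainder.}
We have $b(0)=r_0$ on the support of $\zeta$. So \eqref{Ueq} is equivalent to $r\d_tV+j\cdot\nabla V-\cA V=f$, where
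$$f\triangleq[\cA,\zeta]U^0+W+t^{-1}W^*-r\d_t(W+W^*)-j\cdot\nabla(\zeta U^0+W+W^*).$$
The previous steps give $\|f\|_{6,ul}\ls\ep'+\ep_0t^{-7/10}$. We look for $V=\cT g$ with
$$g=f+(1-r)\d_t\cT g-j\cdot\nabla\cT g.$$
Since $|1-r|+|j|\le\eta$, Proposition \ref{MR} shows that this is a contraction in $\F$. The solution satisfies $\|g\|_\F\le C_\kappa\ep_0$ and $\|g-f\|_\F\le\eta\ep_0$.

For $\tau<t$ we have
$$\ep'(\tau)/\ep'(t)\le(t/\tau)^{1/2}e^{-\kappa(t-\tau)/(2\sqrt T)}\ls(t/\tau)^{1/2}(\kappa(t-\tau))^{-1/8}.$$
Together with \eqref{eps}, this gives
$$\|V(t)\|_{W^{1,\infty}}\ls\int_0^t(t-\tau)^{-3/4}\big(\ep'(\tau)+\ep_0\tau^{-7/10}\big)d\tau+\eta\ep_0t^{-19/40}\ls\kappa^{-1/8}\ep'(t).$$
By \eqref{eps}-\eqref{W1}, the other three pieces contribute at most $C\kappa^{-1}\ep'$ to the second bound in \eqref{U1}. The remaining claims, with $G=|\nabla W|$, follow from Steps 1-3 and Proposition \ref{MR}.
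\end{proof}

\subsection{The relative energy inequality}
Set $w\triangleq u-U$ and $\cE\triangleq\int_\T e(\vr,u|r,U)$. Note that $\cE(0)\le C_0$, since its integrand vanishes outside $B_{R_0+11}$. Define
\begin{equation}\label{R1}
\cR(\varphi)\triangleq\int_\T(\vr\d_tU+j\cdot\nabla U)\cdot\varphi+\bS(U):\nabla\varphi-\pi\div\varphi.
\end{equation}
By \eqref{Ueq}, we also have
\begin{equation}\label{R2}
\cR(\varphi)=\int_\T\big((\vr-\wt b)Z+(\vr-r)\d_tU^1\big)\cdot\varphi+(\wt\pi-\pi)\div\varphi.
\end{equation}

\begin{lem}\label{rel}
For large $N$ and $t\le T$,
\begin{multline*}
\cE(t)+\frac\mu2\int_0^t\|\nabla w\|_2^2\le C_0+C\int_0^t\tau^{-1/2}\cE\log(e+\cE)\,d\tau+\int_0^t|\cR(w)|\,d\tau.
\end{multline*}
\end{lem}

\begin{proof}
The function $B(t,\vr)\triangleq H(\vr)-H(\vr|r)$ is $C^1$ for $t>0$. It satisfies $\vr\d_\vr B-B=P(r)$ and $\d_tB=\ep'P'(r)|\vr-r|$. Therefore
$$\frac d{dt}\int B=-\int\pi\div u+\ep'\int P'(r)|\vr-r|.$$
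Up to a constant, $\cE=E-\int(B+m\cdot U-\frac12\vr|U|^2)$, and the last integral is continuous at $t=0$. Away from $t=0$, the field $U$ satisfies \eqref{test}. Test the momentum equation with $U$ and the mass equation with $|U|^2/2$, and use \eqref{EI}. We find, in integrated form from time $0$,
\begin{multline*}
\frac{d\cE}{dt}+\int\bS(w):\nabla w\le-\int\big((P(\vr)-P(r))\div U+\ep'P'(r)|\vr-r|\big)\\
-\int(m-j)\cdot\nabla U\cdot w-\cR(w).
\end{multline*}
Now $P(\vr)-P(r)=P'(r)(\vr-r)+(\gamma-1)H(\vr|r)$ and $|\div U|\le\ep'$. So the first term on the right is at most $(\gamma-1)\ep'\cE$.

By \eqref{U1}, $|u-\Pi u|\le|w|$, whence $|m-j||w|\le\vr|w|^2+\vr^\sharp|w|$. The integral of this quantity is $O(\cE)$. Let $1/p=2/3-1/\gamma_1>0$. By \eqref{U3} we have $\int_{Q_k}e^{2pG}\le C$, so $\|(G-K)_+\|_{p,ul}\le\eta e^{-K}$ for all $K\ge0$. H\"older's inequality on each cell gives
$$\int|m-j||\nabla U||w|\le C(\ep'+K)\cE+\eta e^{-K}(1+\cE)^2(1+\|w\|_{H^1}^2).$$
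Since $E\le C_0+C\ep_0^2N^3$, we have $\vr\ge1/2$ on at least half of $\T$ when $N$ is large. We conclude by using \eqref{poin} and taking $K=4\log(e+\cE)$.
\end{proof}

\subsection{Estimates in quiet cells}
Let $\alpha\triangleq39/40$ and define
$$E_k\triangleq\int_{Q_k''}e(\vr,u|r,U),\qquad n_k^2\triangleq t^{-\alpha}E_k+\|\nabla w\|^2_{L^2(Q_k'')},\qquad X_k(t)\triangleq\int_0^tn_k^2.$$
Define $n$ and $X$ in the same way with $\T$ in place of $Q_k''$. Then $\sum X_k\ls X$, and $X(T)$ is finite for fixed $N$.

Cells with $|k|\le R_0+6$ are called \textit{central}. On a central cell $Q_k$ we have $Z=0$. For the other cells, $\vr_0=r_0$ on $Q_k''$, and we set
$$t_k\triangleq\sup\{t\le T:\ t^{1-\alpha}X_k(t)\le\delta_0\},$$
where $\delta_0=\delta_0(T,\gamma,\mu)>0$ is small. Such a cell is called \textit{quiet} at the times $t\le t_k$.

\begin{lem}\label{quiet}
While the cell $k$ is quiet,
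\begin{gather}
\|w\|_{H^1(Q_k'')}\ls n_k,\qquad\|b-r\|_{L^2(Q_k')}\ls(tX_k)^{1/2}\ls t^{\alpha/2},\label{q1}\\
\|w\|_{L^2(Q_k)}\ls t^{\alpha/3}n_k,\qquad\|\vr^\sharp\|_{L^1(Q_k)}\ls t^{1/3}X_k.\label{q2}
\end{gather}
\end{lem}

\begin{proof}
Put $\sigma=b-r$ and $y=\|\psi\sigma\|_2$, where $\psi\in C_c^\infty(Q_k'')$ equals $1$ on $Q_k'$. The function $y$ is continuous and $y(0)=0$. As long as $y\le1$, the set $\{\vr<1/2\}$ fills at most a quarter of $Q_k'$. Poincar\'e's inequality then gives the first bound in \eqref{q1}.

By renormalization,
$$\d_t\sigma^2+\div(\sigma^2u)=-2\ep'r|\sigma|+(\sigma^2-2\vr b'\sigma)\div u\le C\ep'\sigma^2+C|\sigma||\nabla w|.$$
For the inequality we used that $|\div U|\le\ep'$, that $\vr b'=r+\sigma$ if $\vr\le2$, and that $\sigma\ge1/2$ if $\vr>2$. Multiply by $\psi^2$ and note that $\|\sigma u\|_{L^2(Q_k'')}\ls n_k$. We get $(y^2)'\ls\ep'y^2+yn_k$, and hence
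$$y\ls\int_0^tn_k\le(tX_k)^{1/2}\le\delta_0^{1/2}t^{\alpha/2}.$$
For small $\delta_0$, the condition $y\le1$ therefore persists up to $t_k$. This proves \eqref{q1}.

Next, $|\{\vr<1/2\}\cap Q_k|\ls t^\alpha$. So $\|w\|_{L^2(Q_k)}\ls E_k^{1/2}+t^{\alpha/3}\|w\|_{L^6(Q_k)}$, which is the first bound in \eqref{q2}. Finally, \eqref{beq} gives
$$\frac d{dt}\int\psi^2\vr^\sharp\ls E_k+E_k^{1/2}n_k+\ep'E_k\ls t^{1/3}n_k^2.\qedhere$$
\end{proof}

\begin{lem}\label{resid}
For $t\le t_k$, one has $\displaystyle\int_0^t|\cR(\chi_kw)|\le(C\kappa^{-1/2}+\eta)X_k(t)$.
\end{lem}

\begin{proof}
We use \eqref{R2} and write $\vr=b+\vr^\sharp$. Put $F_k\triangleq t^{7/10}\|\d_tU^1\|_{L^6(Q_k)}$, so that $\|F_k\|_{L^q(0,T)}\le\eta$. Below, $l$ is any lattice point with $Q_l\cap Q_k\ne\emptyset$. Then $Q_l\subset Q_k'$.

\smallbreak\noindent\underline{The delay in the pressure.}
By \eqref{U1} and \eqref{q1}, $v_l\le2\ep'+Cn_k$. Let $(a,a')$ be a component of the part of the delay set of $\theta_l$ lying in $(0,t)$. By \eqref{clock2},
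$$\omega\triangleq\ep(a')-\ep(a)\ls\int_a^{a'}n_k.$$
By \eqref{eps}, $\int_a^{a'}\ep\ls\omega/\kappa$. Also $(a'-a)\ep(a')\le T\omega+\int_a^{a'}\ep\ls\omega$. Thus
$$\int_a^{a'}\ep^2\le\ep(a')\int_a^{a'}\ep\ls\frac{\omega^2}{\kappa(a'-a)}\ls\frac1\kappa\int_a^{a'}n_k^2.$$
The difference $\pi(\theta_l(\tau))-\pi(\tau)$ is $O(\ep(\tau))$ and vanishes outside the delay set. Hence $\int_0^t\|\wt\pi-\pi\|^2_{L^2(Q_k)}\ls\kappa^{-1}X_k$. This term contributes at most $C\kappa^{-1/2}X_k$.

\smallbreak\noindent\underline{The terms with $\d_tU^1$.}
By \eqref{q1},
$$\int_{Q_k}|b-r||\d_tU^1||w|\ls t^{-1/5}F_kX_k^{1/2}n_k,$$
and the time integral of this is at most $\eta X_k$.

By the choice of $q$, interpolation between $L^1$ and $L^\gamma$ and \eqref{q2} give $\int_{Q_k}(\vr^\sharp)^{3/2}\ls X_k^{2/q}E_k^{1-2/q}$. With norms taken on $Q_k$,
$$\|\vr^\sharp w\|_{6/5}\le\|\sqrt\vr\,w\|_2^{1/2}\|w\|_6^{1/2}\|\vr^\sharp\|_{3/2}^{3/4}\ls X_k^{\frac1q}E_k^{\frac34-\frac1q}n_k^{\frac12}\ls t^{\frac7{10}}X_k^{\frac1q}n_k^{2-\frac2q},$$
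because $\alpha(3/4-1/q)>7/10$. So the term $\vr^\sharp\d_tU^1$ contributes at most $CX_k^{1/q}\int_0^tF_kn_k^{2-2/q}\le\eta X_k$.

\smallbreak\noindent\underline{The terms with $Z$.}
By \eqref{U2} and \eqref{q2},
$$\int_{Q_k}\vr^\sharp|Z||w|\le\eta t^{-1}(t^{1/3}X_k)^{1/2}E_k^{1/2}\le\eta t^{\frac\alpha2-\frac56}X_k^{1/2}n_k.$$
This power of $t$ is square integrable, so the contribution is at most $\eta X_k$.

It remains to treat $(b-\wt b)Z$. By \eqref{q1}, $|\{\vr>2\}\cap Q_k'|\ls t^\alpha$. Therefore
\begin{equation}\label{beta}
\|\beta\|_{L^2(Q_k')}\le Cn_k+\eta t^{(\alpha-1)/2},
\end{equation}
and $v_l^*\le\frac12t^{-1/5}+Cn_k$. Let $S$ be the part of the delay set of $\theta_l^*$ lying in $(0,t)$. On a component $(a,a')$ of $S$, \eqref{clock2} gives $\int_a^{t'}(\tau^{-1/5}-Cn_k)\,d\tau\le0$ for all $t'\in[a,a']$. By integration by parts, this inequality survives multiplication of the integrand by the positive decreasing weight $\tau^{-1/5}$. The Cauchy-Schwarz inequality then yields
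\begin{equation}\label{S}
\int_S\tau^{-2/5}\,d\tau\ls X_k(t).
\end{equation}
For $\tau\in S$, \eqref{beq} gives $b(\tau)-b(\theta_l^*(\tau))=g_0+\div g_1$. With norms taken on $Q_k$, and using \eqref{beta},
$$\|g_0\|_2\le\int_0^\tau\|\beta\|_2\ls\tau^{\alpha/2},\qquad\|g_1\|_2\le\int_0^\tau\|bu\|_2\ls\tau+\int_0^\tau E_k^{1/2}\ls\tau^\alpha.$$
Pair this with $\chi_l\chi_kZ\cdot w$. By \eqref{U2} and \eqref{q2}, the result is at most
$$\eta\big(\tau^{\frac{5\alpha}6-1}+\tau^{\alpha-1}+\tau^{\frac{4\alpha}3-\frac32}\big)n_k\le\eta\tau^{-1/5}n_k.$$
By \eqref{S}, its integral over $S$ is at most $\eta X_k$.
\end{proof}

\subsection{The uniform bound}
\begin{prop}\label{main}
If $\kappa$ is large and then $\ep_0$ is sufficiently small, then for all large $N$,
$$\sup_{t\le T}\cE(t)+\int_0^T\|w\|_{H^1}^2\le C_0.$$
\end{prop}

\begin{proof}
Let $\cK(t)$ be the set of cells that are not quiet at time $t$, including the central ones. It increases with $t$. By the definition of $t_k$, the number $\nu(t)$ of its non-central cells satisfies
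\begin{equation}\label{count}
\nu(t)\ls t^{1-\alpha}X(t),\qquad\hbox{so that}\quad\#\cK(t)\le C_0+CX(t).
\end{equation}
Put $\chi=\sum_{k\in\cK(t)}\chi_k$. By \eqref{q1}, $\|(1-\chi)w\|_{H^1}\ls n$, and hence $\|\nabla(\chi w)\|_2\ls n$.

We estimate $\cR(\chi w)$ directly from \eqref{R1}. Since $|j||w|\ls\sqrt\vr|w|$, \eqref{U2} gives
$$\int_0^t\!\!\int\chi|j||\nabla U||w|+(|\bS(U)|+|\pi|)|\nabla(\chi w)|\le\eta\,(\#\cK(t))^{1/2}X(t)^{1/2}.$$
For every cell, $\|\vr w\|_{L^{6/5}(Q_k)}\ls1+E_k^{5/6}\ls1+t^{7/10}n_k^{5/3}$. Hence
$$\int_0^t\!\!\int\chi\vr|\d_tU^1||w|\le\eta\sum_{k\in\cK(t)}(1+X_k(t))\le C_0+\eta X(t).$$
Let $\cY\triangleq\cE+X$. As $Z$ vanishes on central cells, \eqref{count} gives
$$\int\chi\vr|Z||w|\ls t^{-1}\big(\nu+\nu^{1/6}\cE^{5/6}\big)\ls t^{-1+\frac1{240}}\cY.$$

Insert these bounds and Lemma \ref{resid} in Lemma \ref{rel}, and add $\frac\mu2\int_0^t\tau^{-\alpha}\cE$ to both sides. We get
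$$\cE(t)+\frac\mu2X(t)\le C_0+(C\kappa^{-1/2}+\eta)X(t)+C\int_0^t\tau^{-1+\frac1{240}}\cY\log(e+\cY)\,d\tau.$$
Choose $\kappa$ and then $\ep_0$ so that $C\kappa^{-1/2}+\eta\le\mu/4$. For fixed $N$ the function $\cY$ is bounded. The logarithmic Gronwall inequality therefore gives $\cY\le C_0$ on $[0,T]$, and \eqref{poin} completes the proof.
\end{proof}

\section{The evolution of the subscale energy}
In this section $(\vr,u)$ is any solution from Proposition \ref{LF} with mean density $\bar\vr\in[7/8,9/8]$. We put $\bar u\triangleq\int m/\int\vr$. Both $\bar\vr$ and $\bar u$ are conserved. Constants depend only on $\gamma$ and $\mu$.

For $1\le L\le N$ let $\phi_L\triangleq L^{-3}\phi(\cdot/L)$, $f_L\triangleq\phi_L*f$ and $U_L\triangleq m_L/\vr_L$. Define
$$y_L(x)\triangleq\int_{\R^3}\phi_L(x-z)\,e\big(\vr(z),u(z)\,|\,\vr_L(x),U_L(x)\big)\,dz,\qquad Y_L\triangleq\int_\T y_L.$$
Expanding the integrand shows that
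\begin{equation}\label{YE}
Y_L=E-\int_\T e(\vr_L,U_L|1,0).
\end{equation}
It also shows a \textit{minimality property}: the potential part of $y_L(x)$ does not decrease if $\vr_L(x)$ is replaced by another positive constant, and likewise for the kinetic part and $U_L(x)$.

The change of variables $(t,x)\mapsto(t,x)/L$ turns $L^{-3}Y_L$ into $Y_1$. It divides $\|\nabla u\|_2^2$ and the viscosities by $L$. We use it to reduce several estimates to the case $L=1$.

\subsection{Estimates at a fixed time}
\begin{lem}\label{static}
One has $Y_L\ls Y_{L'}$ for $L\le L'$. Moreover, there is $c_*>0$ such that, if $Y_L\le c_*L^3$, then $3/4\le\vr_L\le5/4$ and
\begin{gather}
L^2|\nabla(\vr_L,U_L)|^2\ls y_L\ls L^{-3}Y_L,\qquad\int_\T e(\vr,u|\vr_L,U_L)\ls Y_L,\label{st1}\\
L^2\|(\vr_L-\bar\vr,U_L-\bar u)\|_6^2+L^3\|(\vr_L-\bar\vr,U_L-\bar u)\|_\infty^2\ls Y_L,\label{st2}\\
\|\nabla(U_L-u_L)\|_2\ls(L^{-3}Y_L)^{1/2}\|\nabla u\|_2.\label{st3}
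\end{gather}
In that case the kinetic part of $Y_L$ is at most $CL^2\|\nabla u\|_2^2$.
\end{lem}

\begin{proof}
If $L\ge L'/2$, the first claim follows from minimality and $\phi_L\le8\phi_{L'}$. If $L<L'/2$, compare with the constants $(\vr_{L'},U_{L'})(x')$ and average in $x'$ against $\phi_{L'}(x-x')$. Then use $\phi_L*\phi_{L'}\le\phi_{L'}\int\phi_L(z)e^{|z|/L'}dz\ls\phi_{L'}$.

For the rest take $L=1$, and write $r=\vr_1$, $U=U_1$, $y=y_1$, $Y=Y_1$. Minimality gives $y(x)\le e^{|x-x'|}y(x')$, so $\|y\|_\infty\ls Y$. We have
\begin{align*}
\nabla r(x)&=\int\nabla\phi(x-z)(\vr(z)-r(x))\,dz,\\
r\nabla U(x)&=\int\nabla\phi(x-z)\otimes\vr(z)(u(z)-U(x))\,dz.
\end{align*}
Since $|\nabla\phi|\le\phi$, \eqref{Heq} shows that $|\nabla(r,U)|^2\ls y$ wherever $1/2\le r\le3/2$. So the truncation of $r$ to $[1/2,3/2]$ has gradient $O(Y^{1/2})$ in $L^2\cap L^\infty$. By the Sobolev inequality, its oscillation on $\T$ is $O(Y^{1/2})$. As $r$ takes the value $\bar\vr$, we get $3/4\le r\le5/4$ for small $c_*$.

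Now \eqref{st2} follows from the Sobolev inequality, because $\bar u$ is the mean of $U$ with weight $r$. For $|x-z|\le1$ we have
$$e(\vr,u|r,U)(z)\ls e\big(\vr(z),u(z)|r(x),U(x)\big)+(1+\vr(z))y(x).$$
Integrating in $x$ and $z$ completes the proof of \eqref{st1}.

Let $o(x)$ be the norm of $u-u_1(x)$ in $L^6(\phi(x-z)dz)$. The Sobolev-Poincar\'e inequality on balls gives
$$o(x)\ls\sum_{i\ge1}i^{1/2}e^{-i/6}\|\nabla u\|_{L^2(B_i(x))},$$
so $\|o\|_2\ls\|\nabla u\|_2$. By \eqref{Heq}, the norm of $\vr-r(x)$ in $L^{3/2}(\phi(x-z)dz)$ is $O(Y^{1/2})$. Minimality and H\"older's inequality thus bound the kinetic part of $y$ by $Co^2$. Finally,
$$r(U-u_1)(x)=\int\phi(x-z)(\vr(z)-r(x))(u(z)-u_1(x))\,dz.$$
The gradient of this expression is obtained by differentiating $\phi$ only, since the other two factors have mean zero. Both the expression and its gradient are $O(Y^{1/2}o(x))$, which proves \eqref{st3}.
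\end{proof}

\subsection{Energy inequalities at one scale}
\begin{lem}\label{dyn}
Let $t_1$ be admissible, and let $Y_L\le c_*L^3$ on $(t_1,t_2)$. Then
\begin{gather}
Y_L(t_2)+\frac\mu2\int_{t_1}^{t_2}\|\nabla u\|_2^2\le Y_L(t_1)+C\int_{t_1}^{t_2}\big(L^{-2}Y_L+L^{-5/2}Y_L^{3/2}\big),\label{dyn1}\\
Y_L(t_2)\le Y_L(t_1)+C\int_{t_1}^{t_2}(L^{-3}Y_L)^{1/2}\big(\|\nabla u\|_2^2+L^{-1}Y_L\big).\label{dyn2}
\end{gather}
\end{lem}

\begin{proof}
The filtered fields satisfy
\begin{equation}\label{filt}
\d_t\vr_L+\div m_L=0,\qquad\d_tm_L+\div(m_L\otimes U_L)+\nabla P(\vr_L)=\cA u_L-\div\Sigma_L,
\end{equation}
where $\Sigma_L\triangleq(\vr u\otimes u)_L-m_L\otimes U_L+(P(\vr)_L-P(\vr_L))\Id$. Note that $|\Sigma_L|\ls y_L$. Subtract the energy identity of \eqref{filt} from \eqref{EI} and use \eqref{YE}. This gives
\begin{equation}\label{dyn0}
Y_L(t_2)+\int_{t_1}^{t_2}\!\!\int\bS(u):\nabla u\le Y_L(t_1)+\int_{t_1}^{t_2}\!\!\int(\bS(u_L)-\Sigma_L):\nabla U_L.
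\end{equation}
By \eqref{st1}, $\int|\Sigma_L||\nabla U_L|\ls L^{-5/2}Y_L^{3/2}$ and $\|\nabla U_L\|_2^2\ls L^{-2}Y_L$. Young's inequality gives \eqref{dyn1}. For \eqref{dyn2}, use \eqref{st3} and $\int\bS(u_L):\nabla u_L\le\int\bS(u):\nabla u$.
\end{proof}

Inequality \eqref{dyn0} needs no smallness, and its time integrals are continuous in $t_2$. Continuity arguments based on \eqref{dyn1} or \eqref{dyn2} are therefore legitimate, even though $Y_L$ may be discontinuous.

\subsection{From one scale to a smaller one}
\begin{lem}\label{step}
There is $c_1>0$ with the following property. Let $I=[\tau-h,\tau]\subset[0,\infty)$ and $1\le L\le L'\le\min(h,N)$. Suppose that, for some $K>0$,
$$\sup_IY_{L'}\le KL'^2,\qquad\int_I\|\nabla u\|_2^2\le Kh,\qquad Kh^2\le c_1L^3.$$
Then $Y_L\le CKL^2$ on $[\tau-h/2,\tau]$.
\end{lem}

\begin{proof}
On $I$ we have $Y_L\ls Y_{L'}\le c_1L^3$, so Lemma \ref{static} applies at both scales. Let $0\le\psi\le1$ be a time cut-off supported in $I$, equal to $1$ on $[\tau-3h/4,\tau-h/2]$, with $|\psi'|\ls1/h$. We claim that
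\begin{equation}\label{obs}
\int_I\psi^2L^{-2}Y_L\ls\int_I\big(\|\nabla u\|_2^2+L'^{-2}Y_{L'}\big).
\end{equation}
Granting this, there is an admissible time $t_1\in[\tau-3h/4,\tau-h/2]$ with $Y_L(t_1)\le C_1KL^2$. As long as $Y_L\le2C_1KL^2$, the integral in \eqref{dyn2} is $O\big(KL^2(Kh^2L^{-3})^{1/2}\big)$. For small $c_1$, the lemma follows by continuity.

To prove \eqref{obs}, rescale so that $L=1$ and $L'=\Lambda\ge1$. Then $|\psi'|\ls1/\Lambda$, and the viscosities are not increased. By Galilean invariance we may take $\bar u=0$. Write $r=\vr_1$ and $Y=Y_1$. By \eqref{st1},
\begin{equation}\label{dec}
\|b-r\|_2+\|\nabla r\|_2\ls Y^{1/2},\qquad\|b-r\|_\infty+\|\nabla r\|_\infty+\|\vr^\sharp\|_{L^1\cap L^{\gamma}}\ls1.
\end{equation}
Since $\int\vr u=0$ and $\|\vr\|_{6/5}\ls|\T|^{5/6}$, the Sobolev inequality gives $\|u\|_6\ls\|\nabla u\|_2$. Consequently,
\begin{equation}\label{dec2}
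\|\div(ru)\|_2+\|(b-r)u\|_{L^2\cap L^6}+\|\vr^\sharp u\|_{6/5}\ls\|\nabla u\|_2.
\end{equation}

\smallbreak\noindent\underline{Step 1: a positive form for the pressure.}
Let $d(a,a')\triangleq(P(a)-P(a'))(b(a)-b(a'))\ge0$, and set
$$D_\Lambda\triangleq\int_\T P(\vr)(b-b_\Lambda)=\frac12\int_\T\int_{\R^3}\phi_\Lambda(z-z')\,d(\vr(z),\vr(z'))\,dz\,dz'.$$
By \eqref{Heq}, $d(a,a')\ls H(a|\vr_\Lambda(x))+H(a'|\vr_\Lambda(x))$ for every $x$. Since $\phi_\Lambda\ls\phi_\Lambda*\phi_\Lambda$, it follows that $D_\Lambda\ls Y_\Lambda$.

Conversely, $H(a|a')\ls d(a,a')$ for $1/2\le a'\le3/2$. If $c_1$ is small, then $1/2\le\vr(z')\le3/2$ for at least half of the points $z'\in B_1(x)$. Use minimality with the constants $\vr(z')$, and average over these points. This bounds the potential part of $Y$ by $CD_1$. In view of Lemma \ref{static},
\begin{equation}\label{DY}
Y\ls D_1+\|\nabla u\|_2^2,\qquad D_\Lambda\ls Y_\Lambda.
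\end{equation}

\noindent\underline{Step 2: the test function.}
We have $\widehat\phi=(1+|\xi|^2)^{-2}$. Set
$$\mathsf a(\xi)\triangleq\frac{1-\widehat\phi(\xi)}{|\xi|^2}=\frac{2+|\xi|^2}{(1+|\xi|^2)^2},\qquad\mathsf M\triangleq\mathsf a(D)-\mathsf a(\Lambda D),\qquad\varphi\triangleq\nabla\mathsf Mb.$$
Then $-\div\varphi=(b-b_1)-\Lambda^{-2}(b-b_\Lambda)$, so
$$-\int P(\vr)\div\varphi=D_1-\Lambda^{-2}D_\Lambda.$$
The symbol of $(1-\Delta)\mathsf M$ satisfies Mikhlin's condition uniformly in $\Lambda\ge1$, and it is $O(\Lambda|\xi|)$. By \eqref{dec},
$$\|\varphi\|_{H^1}\ls Y^{1/2},\qquad\|\mathsf Mb\|_{H^2}\ls\Lambda Y^{1/2},\qquad\|\nabla\varphi\|_p\le C_p\quad(2\le p<\infty).$$
Also $\d_tb=\beta-\div(ru)-\div((b-r)u)$. So \eqref{dec2} bounds $\mathsf M\d_tb$ by $C\|\nabla u\|_2$ in $H^1\cap W^{1,6}$. In particular, $\varphi$ satisfies \eqref{test}.

By \eqref{dec2} again, $|\int m\cdot\nabla g|\ls\|\nabla u\|_2(\|g\|_{H^1}+\|\nabla g\|_6)$ for any scalar $g$. Hence
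$$\Big|\int m\cdot\varphi\Big|\ls\Lambda Y^{1/2}\|\nabla u\|_2,\qquad\Big|\int m\cdot\d_t\varphi\Big|\ls\|\nabla u\|_2^2.$$
With $1/p=2/3-1/\gamma_1$, the convective term obeys
\begin{multline*}
\Big|\int\vr u\otimes u:\nabla\varphi\Big|\le\|\div(ru\otimes u)\|_{3/2}\|\varphi\|_3\\
+\|u\|_6^2\big(\|b-r\|_2\|\nabla\varphi\|_6+\|\vr^\sharp\|_{\gamma_1}\|\nabla\varphi\|_p\big)\ls\|\nabla u\|_2^2.
\end{multline*}
The viscous term is $O(Y^{1/2}\|\nabla u\|_2)$. Testing the momentum equation with $\psi^2\varphi$ therefore gives
$$\int_I\psi^2D_1\le\Lambda^{-2}\int_ID_\Lambda+C\int_I\big(\|\nabla u\|_2^2+\psi Y^{1/2}\|\nabla u\|_2\big).$$
Now \eqref{obs} follows from \eqref{DY} and Young's inequality.
\end{proof}

\section{Proofs of main results}
\subsection{Proof of Theorem \ref{thm1}}
For every $T$, the periodic solutions of Section 4 satisfy \eqref{unif}, by Lemma \ref{ref} and Proposition \ref{main}. Proposition \ref{comp} provides a global weak solution.

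These periodic solutions do not depend on $T$ or $\ep_0$. By \eqref{Heq},
$$e(\vr,u|1,0)\le Ce(\vr,u|r,U)+\eta.$$
Given $T$ and $\delta$, take $\ep_0$ so small that $\eta\le\delta$. Proposition \ref{main} then bounds the integral in \eqref{far2}, taken over $\T$, uniformly in $N$. The integrand is convex in $(\vr,m)$, so the bound passes to the limit. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}
\noindent\underline{Step 1: periodic data.}
Let $\zeta_N=\zeta_1(\cdot/N)$ take values in $[0,1]$, equal $1$ on $B_{N/4}$ and be supported in $B_{N/2}$. Put $g\triangleq\zeta_N(a_*,u_*)$. We take periodic data equal to $(\vr_0,u_0)$ on $B_{N/4}$ and to $(1,0)+g$ on the rest of $\T$.

Splitting at frequency $1/N$ shows that $\|(a_*,u_*)\|_{L^2(B_N)}\ls N^s$. Hence $(\bar\vr,\bar u)\to(1,0)$ as $N\to\infty$. With the finite-difference description of $\dot B^s_{2,\infty}$ (see \cite{BCD}), it also follows that $\|g(\cdot+z)-g\|_2\ls|z|^s$ for all $z\in\R^3$. Use minimality with the constants $(1,0)+g(x)$, together with \eqref{hyp}. We get
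$$Y_L(0)\ls1+\int_{\R^3}\phi_L(z)\|g(\cdot+z)-g\|_2^2\,dz\ls L^{2s},\qquad1\le L\le N.$$

\noindent\underline{Step 2: large scales and existence.}
For $t\ge1$ let $R(t)\triangleq K_0\max(t^{1/2},t^{2/(5-2s)})$. If $L\ge R(t)$, then
$$t(L^{-2}+L^{s-5/2})\le K_0^{-2}+K_0^{s-5/2}.$$
For $K_0$ large, \eqref{dyn1} and a continuity argument give $Y_L\le c_*L^3$ on $[0,t]$ and
\begin{equation}\label{top}
\sup_{[0,t]}Y_L+\int_0^t\|\nabla u\|_2^2\ls L^{2s}\quad\hbox{for }R(t)\le L\le N.
\end{equation}
By Lemma \ref{static} and \eqref{poin}, condition \eqref{unif} holds with the reference field $U_L$, $L=R(T)$. So a subsequence converges to a global weak solution.

The filtered fields converge locally uniformly at each time. By convexity and Fatou's lemma, \eqref{top} and its consequences \eqref{st1}-\eqref{st2} pass to the limit, with $(\bar\vr,\bar u)=(1,0)$. In the same way,
\begin{equation}\label{lsc}
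\cD(\tau)\ls\liminf_{N\to\infty}Y_1(\tau)\quad\hbox{whenever this lower limit is less than }c_*.
\end{equation}

Below, $t$ is large, $N\ge R(t)$, and $L_i\triangleq t^{(1-i/n)/2}$ for $0\le i\le n$. The integer $n$ will depend only on $s$. Note that $L_0=\sqrt t$, $L_n=1$ and $Y_{L_0}\ls Y_{R(t)}$.

\smallbreak\noindent\underline{Step 3: upper bounds for $s<1/2$.}
Fix $n>3/(1-2s)$. We prove by induction on $i$ that
\begin{equation}\label{ind}
\sup_{[t-L_i^2,t]}Y_{L_i}+\int_{t-L_i^2}^t\|\nabla u\|_2^2\le C_it^{s-1}L_i^2.
\end{equation}
For $i=0$ this follows from \eqref{top}. Given \eqref{ind}, apply Lemma \ref{step} with $L'=L_i$, $L=L_{i+1}$, $h=L_i^2$ and $K=C_it^{s-1}$. This is allowed for large $t$, since
$$Kh^2L^{-3}\le C_it^{s-\frac12+\frac3{2n}}\to0.$$
We obtain $Y_L\ls KL^2$ on $[t-2L^2,t]$. As $KL\le1$, inequality \eqref{dyn1}, started at an admissible time in $[t-2L^2,t-L^2]$, bounds the dissipation on $[t-L^2,t]$ by $CKL^2$. This completes the induction. The case $i=n$ and \eqref{lsc} give $\cD(t)\ls t^{s-1}$, which includes the case $p=6$ of \eqref{heat}.

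For the limit solution, put $V_L\triangleq(\vr_L-1,m_L)$. We know that $V_1(t)\in L^6$, that $\|\nabla V_1(t)\|_{L^2}\ls t^{(s-1)/2}$, and that $\|\nabla V_L(t)\|_{L^2}\ls L^{s-1}$ for $L\ge R(t)$. The dyadic blocks therefore satisfy
$$\|\dot\Delta_iV_1(t)\|_{L^2}\ls\min\big(2^{-is},2^{-i}t^{(s-1)/2}\big).$$
Bernstein's inequality and summation over $i\in\Z$ give \eqref{heat} when $s<\frac32-\frac3p<1$.

\smallbreak\noindent\underline{Step 4: the lower bound.}
Let $s<1/2$ and $L=K_1\sqrt t$ with $K_1\ge K_0$. By \eqref{filt}, the field $V_L$ solves on $\R^3$
$$\d_t\vr_L+\div m_L=0,\qquad\d_tm_L+\nabla\vr_L=\cA u_L-\div\Sigma_L-G_L,$$
where $G_L=\div(m_L\otimes U_L)+(P'(\vr_L)-1)\nabla\vr_L$. On $[0,t]$, \eqref{top} and Lemma \ref{static} give
$$\|\Sigma_L\|_{L^1}\ls L^{2s},\qquad\|G_L\|_{L^2}\ls\|V_L\|_{L^\infty}\|\nabla V_L\|_{L^2}\ls L^{2s-5/2}.$$
Differentiate the system and project onto $\{|\xi|\le1/L\}$. The acoustic group is unitary in $L^2$. So \eqref{nondeg} and \eqref{top} yield, for some $c>0$,
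\begin{align*}
\|\nabla V_L(t)\|_{L^2}&\ge cL^{s-1}-C\int_0^t\big(L^{-2}\|\nabla u\|_{L^2}+L^{2s-7/2}\big)\\
&\ge L^{s-1}\big(c-CK_1^{-1}-CK_1^{-2}L^{s-1/2}\big).
\end{align*}
Take $K_1$ large. Since $\|\nabla V_L\|_{L^2}^2\le\|\nabla V_1\|_{L^2}^2\ls\cD(t)$, we obtain $\cD(t)\gtrsim t^{s-1}$.

\smallbreak\noindent\underline{Step 5: the range $1/2\le s<5/6$.}
Now $R(t)^{2s}\approx t^{1-\vartheta}$. By \eqref{top} and the Hardy-Littlewood maximal inequality, there is a set $S_N$ with $|S_N|\ls t/M$ such that every $\tau\in[t/2,t]\setminus S_N$ satisfies
$$\int_{\tau-h}^\tau\|\nabla u\|_2^2\le Mt^{-\vartheta}h\quad\hbox{for }0<h\le\tau.$$
Fix such a time $\tau$, and fix $n>2/\vartheta$. We claim that
$$\sup_{[\tau-L_i,\tau]}Y_{L_i}\le C_iMt^{-\vartheta}L_i^2,\qquad0\le i\le n,$$
with $C_i\ge1$. For $i=0$ this follows from \eqref{top}. The induction step is Lemma \ref{step} with $h=L'=L_i$, $L=L_{i+1}$ and $K=C_iMt^{-\vartheta}$. It applies for large $t$, because
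$$Kh^2L^{-3}\le C_it^{-\frac\vartheta2+\frac1n}\to0.$$
Hence $Y_1(\tau)\le C_nMt^{-\vartheta}$.

Let $S$ be the set of times lying in all but finitely many $S_N$ of the subsequence. By Fatou's lemma, $|S|\ls t/M$. By \eqref{lsc}, $\cD(\tau)\ls Mt^{-\vartheta}$ on $[t/2,t]\setminus S$. This proves \eqref{kolm}. \hfill$\Box$

\end{document}
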